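\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\vfi}{\varphi}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[$\F_p((X))$ as a module over the additive polynomials]{A complete axiomatization of $\F_p((X))$ as a module over the ring of additive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the ring of additive polynomials over the henselization $K$ of $\F_p(X)$. We give a short proof of Onay's theorem: the $R$-module $\F_p((X))$ is decidable and, once the valuation ring is named, its theory is model complete with prime model $K$. By linear algebra, we reduce every system of equations to one of degree one in the Frobenius map whose left-hand side is open and proper. The proof also yields an explicit complete axiom system, which consists essentially of Hensel's lemma and its mirror image at infinity.
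\end{abstract}

\maketitle

\section{Introduction}

It is an old open question whether the field $\F_p((X))$ is decidable. Ax and Kochen \cite{AK} and Ershov \cite{Er} axiomatized $\mathbb{Q}_p$, but Kuhlmann \cite{Ku1} showed that the obvious version of their axioms in characteristic $p$ is incomplete. The property he found missing involves only addition, multiplication by $X$ and the Frobenius map. This gives weight to a question of van den Dries, who asked for the model theory of $\F_p((X))$ as a module over a ring of additive polynomials (see \cite{Ku2}).

Rohwer \cite{Ro} proved model completeness for such a module, with the balls named. Onay \cite{On} then proved decidability, allowing scalars from the henselization of $\F_p(X)$, and identified the prime model. His proof builds on the work of Dellunde, Delon and Point on separably closed fields \cite{DDP} and on that of van den Dries and Kuhlmann on images of additive polynomials \cite{DK}. For related additive structures see \cite{BP} and \cite{CKP}.

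Here we prove Onay's theorem by a shorter route. Beyond basic model theory and valuation theory, we use only Hensel's lemma and the Baur--Monk theorem.

\subsection*{Main results}
Let $\F$ be a finite field of characteristic $p$, and let $d=p^k$ with $k\ge1$. Put $M=\F((X))$, and let $K\subseteq M$ be the $X$-adic henselization of $\F(X)$. Write $\vfi$ for the map $x\mapsto x^d$, and $R$ for the ring of polynomials $\sum a_i\vfi^i$ over $K$ under composition. Denote by $L$ the language of $R$-modules and by $L_\Oo$ its expansion by a predicate $\Oo$ for the valuation ring. The setting of \cite{On} is $\F=\F_p$ or $\F=\F_d$.

We prove the following (Theorems \ref{th:mc} and \ref{th:dec}).
\begin{enumerate}
\item The recursively enumerable $L_\Oo$-theory $T$ of Definition \ref{def:T} holds in $K$ and in $M$. It is complete and model complete, and $K$ is its prime model. In particular every positive primitive formula is equivalent modulo $T$ to a universal formula.
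\item The $L$-theory and the $L_\Oo$-theory of $M$ are decidable.
\end{enumerate}
These statements contain the main results of \cite{On}, with $T$ in the role of the theory called $T_1$ there. The completeness of the axiom system is an addition: $T_1$ includes sentences which count solutions in $K$, and is only shown to have model complete completions.

\subsection*{The problem and our strategy}
The basic example is the Artin--Schreier map $g(y)=y^d-y$. Near $0$ its linear part dominates, so its image contains a ball. Near infinity the part of degree $d$ dominates, so that
\[
M=g(M)+C,\qquad\text{where } C=X\vfi(M)+\dots+X^{d-1}\vfi(M)+\F[[X]],
\]
and $g^{-1}(C)$ is bounded. The idea of studying a definable group at these two ends comes from \cite{Ro} and \cite{On}, and we follow \cite{On} in calling $C$ a pseudo-complement. In \cite{On} each end has its own normal form for matrices over $R$ and its own auxiliary theory of modules. The two analyses are joined by a lemma of Rohwer, and a further algorithm computes the Baur--Monk invariants.

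Our main point is that one normal form serves both ends. After adding unknowns, any system reads
\[
Ay+B\vfi(y)=\tau(x)
\]
with matrices $A,B$ over the field $K$. If $A$ is not surjective, or $B\vfi$ is not injective, then an unknown or an equation can be removed. When neither step applies, the left-hand side behaves like the Artin--Schreier map at both ends. This is enough to compare any model of $T$ directly with $K$. Decidability then follows from completeness, so that no bound or invariant has to be computed. We also do not need the existential closedness of $K$ in the field $M$, which \cite{On} uses.

The ingredients have precedents. Lowering the degree by adding unknowns is Higman's trick \cite{Hi}, and the reduction imitates Kronecker's reduction of matrix pencils. Its two steps are degree one versions of steps in \cite{DDP} and \cite{DK} respectively. The functions $\lambda_i$ below are used as in \cite{DDP}. The formula defining $\Oo$ and the embedding of $K$ into a model are taken from \cite[Section 5]{On}. No result of these papers is assumed.

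Section 2 introduces the axioms and Section 3 the normal form. Section 4 treats the two ends, and Section 5 deduces the main results.

\section{Preliminaries}

Let $v$ be the $X$-adic valuation and $\Oo_K$ the valuation ring of $K$. We use Hensel's lemma in the following form \cite[Theorem I.4.2]{Mi}.

\begin{fact}\label{hensel}
Given $n$ polynomials in $n$ variables over a henselian local ring, every common zero in the residue field at which the Jacobian determinant does not vanish lifts to a common zero in the ring.
\end{fact}

Decidability refers to a computable presentation of the field $K$, and any one will do. For example, name the elements of $K$ by ring expressions in simple roots of polynomials over $\F[X]$, each root being specified by a starting point for Newton's method. From a name one computes the expansion to any order, and also a non-zero annihilating polynomial. The latter bounds the valuation unless the element is zero, so equality is decidable.

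\subsection{$R$-modules}
We write scalars on the left, so that $\vfi a=a^d\vfi$ for $a\in K$. (The right modules of \cite{On} are the same structures in the opposite notation.) An exponent on a module always denotes a cartesian power, and $\vfi$ acts on tuples coordinatewise. For an $R$-module $N$ and any $n$, define
\[
\theta:N^{nd}\to N^n,\qquad \theta(y_0,\dots,y_{d-1})=\sum_{i<d}X^i\vfi(y_i)\qquad (y_i\in N^n).
\]

\begin{defn}\label{def:T}
$T$ is the $L_\Oo$-theory of $R$-modules $N$ which satisfy the following axioms.
\begin{enumerate}[1.]
\item \textbf{Decomposition.} The map $\theta:N^d\to N$ is bijective. We write $\lambda=(\lambda_0,\dots,\lambda_{d-1})$ for its inverse, and also for the inverse of $\theta:N^{nd}\to N^n$.
\item \textbf{Balls.} $\Oo$ is an $\Oo_K$-submodule, $\theta(\Oo^d)=\Oo$, and $\Oo/X\Oo$ has $|\F|$ elements. There is $e\in\Oo\setminus X\Oo$ with $\vfi(e)=e$.
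\item \textbf{Definability.} $x\in\Oo$ if and only if $\vfi(y)-y=X\vfi(x)$ for some $y$.
\item \textbf{Henselianity at $0$.} For every $n\times n$ matrix $B$ over $\Oo_K$, the map $1+XB\vfi$ permutes $\Oo^n$.
\item \textbf{Henselianity at infinity.} For every $n\times nd$ matrix $A$ over $\Oo_K$, the map $1+XA\lambda$ induces a permutation of $(N/\Oo)^n$.
\end{enumerate}
\end{defn}

The \emph{balls} are the groups $P_\gamma=X^\gamma\Oo$, for $\gamma\in\mathbb{Z}$, and their cartesian powers, which we also denote by $P_\gamma$. They are taken as basic neighbourhoods of $0$. A set is \emph{bounded} if it lies in a ball. In an arbitrary model the topology need not be Hausdorff and an element need not be bounded.

\begin{lemma}\label{models}
$K$ and $M$ are models of $T$.
\end{lemma}
\begin{proof}
The map $\theta$ is clearly onto for $M$. It is onto for $K$ because $K$ is separable algebraic over $\F(X)$, whence $K=\vfi(K)(X)$. In both fields $v(\theta(y))=\min_i(dv(y_i)+i)$. Axioms 1 and 2 follow, with $e=1$.

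If $v(x)\ge0$, Hensel's lemma solves $y^d-y=Xx^d$. If $v(x)<0$, then $v(Xx^d)$ is negative and not divisible by $d$, which never happens for $v(y^d-y)$. This gives Axiom 3.

The map in Axiom 4 is the identity modulo $X$ and its Jacobian matrix is the identity. It is therefore onto by Fact \ref{hensel}. It is injective because $XB\vfi$ raises the least valuation of the coordinates of a non-zero element of $\Oo^n$.

Finally, for $\gamma\le0$ we have $\lambda(P_\gamma)\subseteq P_\gamma$, so $\nu=XA\lambda$ maps $P_\gamma$ into $P_{\gamma+1}$. For $N=K$ or $M$, each element of $(N/\Oo)^n$ is thus killed by a power of $\nu$, and $\sum_j(-\nu)^j$ is inverse to $1+\nu$.
\end{proof}

From now on, a \emph{term} is a term of $L$ enriched by the functions $\lambda_i$, or a tuple of such terms.

\begin{lemma}\label{basic}
Let $N\models T$ and let $e$ be as in Axiom 2.
\begin{enumerate}[1.]
\item The map $a\mapsto ae$ is an $L_\Oo$-embedding of $K$ into $N$. We identify $K$ with its image.
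\item Every bounded element of $N^n$ lies in $K^n+P_\gamma$, for every $\gamma$.
\item Terms are additive and continuous, and map bounded sets to bounded sets.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The map is $R$-linear since $\vfi(e)=e$, it is injective since $e\ne0$, and it sends $\Oo_K$ into $\Oo$. If $v(a)<0$ and $ae\in\Oo$, then $e\in a^{-1}\Oo\subseteq X\Oo$, which is false.

2. The $\F$-vector space $\Oo/X\Oo$ is spanned by $e$. So $P_\delta=\F X^\delta e+P_{\delta+1}$ for all $\delta$, and we iterate.

3. We have $aP_\gamma=P_{\gamma+v(a)}$ for $a\in K^\times$, and $\theta(P_\gamma)=P_{d\gamma}$. The second equality gives $\vfi(P_\gamma)\subseteq P_{d\gamma}$ and $\lambda(P_{d\gamma})=P_\gamma$.
\end{proof}

\subsection{Baur--Monk elimination}
A \emph{positive primitive} (p.p.) formula is an existentially quantified conjunction of atomic formulas. A p.p.\ formula $G$ defines a subgroup $G(N)$ of a power of $N$. By Axioms 1 and 3, the graphs of the $\lambda_i$ and the predicate $\Oo$ are defined by p.p.\ formulas of $L$. Modulo $T$ it therefore makes no difference whether we allow them in p.p.\ formulas. Sums, intersections, and images and preimages under terms of p.p.\ definable groups are again p.p.\ definable, uniformly in the model. We use the same notation for these operations on formulas.

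\begin{fact}[Baur--Monk; see {\cite[Appendix A.1]{Ho}}]\label{BM}
Modulo the theory of $R$-modules, every $L$-formula is equivalent to a boolean combination of p.p.\ formulas and of sentences $[G:G\cap H]\ge r$, where $G,H$ are p.p.\ formulas in one variable and $r\in\mathbb{N}$.
\end{fact}

\section{Reduction of systems to pencils}

\begin{defn}
A \emph{pencil} is a term $g(y)=Ay+B\vfi(y)$, where $A$ and $B$ are $n\times m$ matrices over $K$. It is \emph{reduced} if $A$ has rank $n$ and $B\vfi(a)\ne0$ for all non-zero $a\in K^m$. We allow $m=n=0$.
\end{defn}

\begin{prop}\label{normal}
Let $\Sigma(x,y)$ be a finite system of equations between terms, with parameters $x$ and unknowns $y$. There are terms $\rho(x),\sigma(x),\tau(x)$, a reduced pencil $g$, and matrices $U,V$ over $R$ such that the following holds for every $x$ in every model of $T$. If $\sigma(x)\ne0$, the system has no solution. If $\sigma(x)=0$, then
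\[
(w,z)\longmapsto y=\rho(x)+Uw+Vz
\]
is a bijection from the set of all pairs $(w,z)$ with $g(w)=\tau(x)$ onto the set of solutions.
\end{prop}
\begin{proof}
By additivity, each equation can be written with only $y$ on the left and only $x$ on the right. We linearize the left-hand sides, starting from the innermost subterms. Let $s$ be a $K$-linear form in the unknowns. Replace an occurrence of $\vfi(s)$ by a new unknown $u$, and add the equation $u-\vfi(s)=0$. Replace an occurrence of $\lambda_i(s)$ by $u_i$, where $u_0,\dots,u_{d-1}$ are new unknowns, and add the equation $\theta(u_0,\dots,u_{d-1})-s=0$. The old unknowns determine the new ones uniquely. So it suffices to treat systems of the form
\begin{equation}\label{eq:system}
\sigma(x)=0,\qquad Ay+B\vfi(y)=\tau(x),
\end{equation}
where $A,B$ are $n\times m$ matrices over $K$. Invertible row operations and linear changes of unknowns over $K$ preserve this form. We use induction on $(m,n)$, ordered lexicographically. If the pencil is reduced we are done. Otherwise one of two cases occurs.

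\emph{Case 1: $A$ has rank less than $n$.} After row operations, the last equation is $\sum_jb_j\vfi(y_j)=\tau_n(x)$. If all $b_j$ vanish, we move it into $\sigma(x)=0$, which lowers $n$. If not, write $b_j=\sum_{i<d}X^ib_{ij}^d$ with $b_{ij}\in K$. By Axiom 1, the equation is equivalent to the linear equations
\[
\sum_j b_{ij}y_j=\lambda_i(\tau_n(x))\qquad(i<d).
\]
One of these expresses some $y_j$ as a $K$-linear form in the other unknowns plus a term in $x$. Substituting this expression in the remaining equations preserves the form \eqref{eq:system} and lowers $m$.

\emph{Case 2: $B\vfi(a)=0$ for some non-zero $a\in K^m$.} After a linear change of unknowns, $a$ is the last basis vector, so $\vfi(y_m)$ does not occur. If $y_m$ does not occur either, it is arbitrary and becomes a coordinate of $z$. Otherwise row operations leave $y_m$ in just one equation. That equation expresses $y_m$ as an $R$-linear form in the other unknowns plus a term in $x$, and we discard it together with $y_m$. Either way $m$ is lowered.

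Each step is a bijection on solutions. It expresses the old unknowns as terms in $x$ plus $R$-linear forms in the new unknowns and the coordinates of $z$. Composing the steps gives the result.
\end{proof}

\begin{corr}\label{ppform}
Every p.p.\ formula $G(x)$ is equivalent modulo $T$ to a formula
\begin{equation}\label{eq:pp}
\sigma(x)=0\ \wedge\ \tau(x)\in\im g,
\end{equation}
where $\sigma,\tau$ are terms and $g$ is a reduced pencil.\qed
\end{corr}

\section{Balls and pseudo-complements}

In this section $g(y)=Ay+B\vfi(y)$ is a reduced pencil of size $n\times m$. Note that $m\ge n$. The condition on $A$ controls $g$ near $0$, and the condition on $B$ controls it near infinity.

\begin{lemma}\label{zero}
In every model of $T$, the image of $g$ contains a ball. If $m=n$, then some ball meets $\ker g$ only in $0$. If $m>n$, then every ball contains a non-zero element of $\ker g$.
\end{lemma}
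\begin{proof}
Add $m-n$ rows to $A$ to obtain an invertible matrix $\tilde A$, and add $m-n$ zero rows to $B$. The resulting pencil has the form $\tilde g=\tilde A(1+B'\vfi)$, and its first $n$ coordinates are $g$. We have
\[
X^{-\gamma}(1+B'\vfi)X^{\gamma}=1+X^{(d-1)\gamma}B'\vfi .
\]
For all large $\gamma$, Axiom 4 applies to the right-hand side. Hence $\tilde g$ maps $P_\gamma$ bijectively onto $\tilde AP_\gamma$, which contains a ball $P_\delta$. This proves the first two claims. If $m>n$, the preimage in $P_\gamma$ of $(0,\dots,0,X^\delta)$ is a non-zero element of $\ker g$.
\end{proof}

\begin{lemma}\label{infinity}
There is a p.p.\ formula $C$, called a pseudo-complement for $g$, such that in every model $N$ of $T$,
\[
N^n=g(N^m)+C(N)\qquad\text{and}\qquad g^{-1}(C(N))\text{ is bounded}.
\]
In particular $\ker g$ is bounded.
\end{lemma}
\begin{proof}
Decomposing the entries of $B$ as in Case 1 above, write $B\vfi(y)=\theta(B^*y)$, where $B^*$ is an $nd\times m$ matrix over $K$. Since $g$ is reduced, the columns of $B^*$ are independent. Complete it to an invertible matrix $E=(B^*\mid D)$. Then $(y,z)\mapsto x=\theta(B^*y+Dz)$ is a bijection $N^m\times N^{nd-m}\to N^n$, with inverse $E^{-1}\lambda$. Putting $A'=(A\mid0)E^{-1}$, we get
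\begin{equation}\label{eq:inf}
g(y)+\theta(Dz)=x+A'\lambda(x).
\end{equation}
We have
\[
X^{d\gamma}(1+A'\lambda)X^{-d\gamma}=1+X^{(d-1)\gamma}A'\lambda .
\]
Fix $\gamma$ so large that Axiom 5 applies to the right-hand side. Then $1+A'\lambda$ induces a permutation of $N^n/P_{-d\gamma}$. Let $C$ define $\theta(DN^{nd-m})+P_{-d\gamma}$.

By \eqref{eq:inf}, surjectivity of the permutation gives $N^n=g(N^m)+C(N)$. If $g(y)\in C(N)$, then \eqref{eq:inf} lies in $P_{-d\gamma}$ for some $z$. By injectivity $x\in P_{-d\gamma}$, so $(y,z)$ lies in the bounded set $E^{-1}P_{-\gamma}$.
\end{proof}

\section{Decidability and model completeness of $\F((X))$}

In view of Fact \ref{BM}, we have to show that embeddings between models of $T$ respect p.p.\ formulas, and that all models have the same indices.

\begin{prop}\label{pure}
Let $N\subseteq N'$ be models of $T$ and let $G$ be a p.p.\ formula. A tuple from $N$ lies in $G(N)$ if and only if it lies in $G(N')$.
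\end{prop}
\begin{proof}
Choose $e$ in $N$, so that $K\subseteq N\subseteq N'$. By Axiom 1, terms take the same values in $N$ and in $N'$. By Corollary \ref{ppform}, it suffices to show that if $g$ is a reduced pencil and $x\in N^n$ equals $g(y)$ for some $y$ from $N'$, then $x\in g(N^m)$.

Let $C$ be a pseudo-complement for $g$. After subtracting an element of $g(N^m)$, we may assume that $x\in C(N)\subseteq C(N')$. Then $y$ is bounded. By Lemma \ref{zero}, choose $\gamma$ with $P_\gamma(N)\subseteq g(N^m)$. By Lemma \ref{basic}, there is $a\in K^m$ so close to $y$ that $x-g(a)\in P_\gamma(N')$. This tuple belongs to $N^n$, hence to $P_\gamma(N)$, hence to $g(N^m)$.
\end{proof}

By Lemmas \ref{models} and \ref{basic}, this applies to $K\subseteq N$ for every model $N$.

\begin{lemma}\label{small}
Let $N\models T$ and let $G$ be a p.p.\ formula.
\begin{enumerate}[1.]
\item If $G(K)$ is bounded, then $G(N)\subseteq G(K)+P_\gamma(N)$ for every $\gamma$.
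\item If $G(K)$ is finite, then $G(N)=G(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Write $G(x)$ as $\exists y\,\Sigma(x,y)$, and apply Proposition \ref{normal} with both $x$ and $y$ as unknowns and no parameters. Keeping only the coordinates $x$, we find that in every model $G$ defines $U(\ker g)+\im V$, for a reduced pencil $g$ and matrices $U,V$ over $R$. A non-zero additive polynomial is unbounded on $K$, so $V=0$. Hence $G(N)$ is bounded, by Lemma \ref{infinity}.

Given $x\in G(N)$, we can therefore choose a tuple $a$ from $K$ with $x-a\in P_\gamma(N)$. Then $a$ satisfies the p.p.\ formula $G+P_\gamma$ in $N$, and so in $K$ by Proposition \ref{pure}. Thus $x\in G(K)+P_\gamma(N)$.

2. Write $G$ in the form \eqref{eq:pp} and put $Z=\ker\sigma$. By Lemma \ref{zero} and the continuity of $\tau$, the finite group $G(K)$ is open in $Z(K)$. So $Z(K)$ is discrete.

Apply Proposition \ref{normal} to $\sigma(x)=0$, with $x$ as the unknown. We obtain a reduced pencil $h$ such that, with $W=\ker h$, a continuous map $(w,z)\mapsto Uw+Vz$ is a bijection $W(N)\times N^r\to Z(N)$, and likewise for $K$. Since $Z(K)$ is discrete, $r=0$ and $W(K)$ is discrete. By Lemma \ref{zero} in $K$, the pencil $h$ is square. By the same lemma in $N$, we have $W(N)\cap P_\gamma(N)=0$ for some $\gamma$. As $W(K)$ is bounded, part 1 now gives $W(N)=W(K)$. So all elements of $Z(N)$, and in particular of $G(N)$, have their coordinates in $K$. We conclude by Proposition \ref{pure}.
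\end{proof}

\begin{prop}\label{index}
Let $N\models T$ and let $G,H$ be p.p.\ formulas in one variable. The indices $[G:G\cap H]$ computed in $K$ and in $N$ are equal or both infinite.
\end{prop}
\begin{proof}
We may assume that $H$ implies $G$. By Proposition \ref{pure}, $G(K)/H(K)$ embeds in $G(N)/H(N)$. Suppose that the first group is finite, and let $x\in G(N)$. We must show that $x\in G(K)+H(N)$. Write $H$ in the form \eqref{eq:pp}, and let $C$ be a pseudo-complement for $g$.

The group $\sigma(G(K))$ is finite, because $\sigma$ vanishes on $H(K)$. By Lemma \ref{small}(2), it equals $\sigma(G(N))$. After subtracting an element of $G(K)$, we may thus assume that $x\in G_0(N)$, where $G_0=G\cap\ker\sigma$.

Consider the p.p.\ formula
\[
J=C\cap\bigl(\tau(G_0)+\im g\bigr).
\]
In $K$, the group $(\tau(G_0)+\im g)/\im g$ is a quotient of the finite group $G_0/H$. So $C\cap\im g$ has finite index in $J$ there. Since $C\cap\im g=g(g^{-1}C)$ is bounded, $J(K)$ is bounded. As $g(N^m)$ contains a ball, Lemma \ref{small}(1) gives
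\[
J(N)\subseteq J(K)+g(N^m)\subseteq\tau(G_0(K))+g(N^m).
\]
Now write $\tau(x)=g(y)+c$ with $c\in C(N)$. Then $c\in J(N)$, so $\tau(x-a)\in g(N^m)$ for some $a\in G_0(K)$. Also $\sigma(x-a)=0$, and therefore $x-a\in H(N)$.
\end{proof}

\begin{theorem}\label{th:mc}
$T$ is complete and model complete. It axiomatizes the $L_\Oo$-theory of $\F((X))$, and $K$ is its prime model. In particular every p.p.\ formula is equivalent modulo $T$ to a universal $L_\Oo$-formula.
\end{theorem}
\begin{proof}
By Proposition \ref{index}, all models of $T$ satisfy the same sentences $[G:G\cap H]\ge r$. By Proposition \ref{pure} and Fact \ref{BM}, every embedding between models is then elementary for $L$. By Axiom 3, it is elementary for $L_\Oo$. So $T$ is model complete, and consequently every formula is equivalent modulo $T$ to a universal one. The model $K$ embeds in every model by Lemma \ref{basic}, and these embeddings are elementary. Hence $K$ is prime and $T$ is complete. Finally $\F((X))\models T$ by Lemma \ref{models}.
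\end{proof}

\begin{theorem}\label{th:dec}
$T$ is recursively enumerable, and $\F((X))$ is decidable as an $L_\Oo$-structure and as an $L$-structure.
\end{theorem}
\begin{proof}
The ring $R$ is computable because $K$ is. The set $\Oo_K$ is recursively enumerable, since Axiom 3 defines it existentially in $K$. Hence we can enumerate the axioms of $T$. A complete recursively enumerable theory is decidable, and the $L$-theory of $\F((X))$ consists of the $L$-sentences which follow from $T$.
\end{proof}

\begin{thebibliography}{DDP02}

\bibitem[AK65]{AK} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. \textbf{87} (1965), 631--648.

\bibitem[BP15]{BP} L.~B\'elair and F.~Point, \emph{Separably closed fields and contractive Ore modules}, J. Symb. Log. \textbf{80} (2015); arXiv:1405.1772.

\bibitem[CKP21]{CKP} D.~Chompitaki, M.~Kamarianakis and T.~Pheidas, \emph{Decidability of the theory of addition and the Frobenius map in rings of rational functions}, arXiv:2107.11266.

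\bibitem[DDP02]{DDP} P.~Dellunde, F.~Delon and F.~Point, \emph{The theory of modules of separably closed fields 1}, J. Symb. Log. \textbf{67} (2002), 997--1015.

\bibitem[DK02]{DK} L.~van den Dries and F.-V.~Kuhlmann, \emph{Images of additive polynomials in $\F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002), 71--79.

\bibitem[Ers65]{Er} Yu.~L.~Ershov, \emph{On the elementary theory of maximal normed fields}, Dokl. Akad. Nauk SSSR \textbf{165} (1965), 21--23.

\bibitem[Hig40]{Hi} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[Hod93]{Ho} W.~Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem[Kuh01]{Ku1} F.-V.~Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. \textbf{66} (2001), 771--791.

\bibitem[Kuh06]{Ku2} F.-V.~Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, Logic in Tehran, Lect. Notes Log. 26, 2006; arXiv:1003.5683.

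\bibitem[Mil80]{Mi} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Ona18]{On} G.~Onay, \emph{$\F_p((X))$ is decidable as a module over the ring of additive polynomials}, arXiv:1806.03123.

\bibitem[Roh03]{Ro} T.~Rohwer, \emph{Valued difference fields as modules over twisted polynomial rings}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.

\end{thebibliography}

\end{document}
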